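\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\ri}{\operatorname{ri}}

\title{\bf Seven fingers suffice for form closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A set of frictionless point contacts, called fingers, holds a rigid body in form closure if the fingers together can balance every external force and torque. In $\R^3$ this takes at least seven fingers. Twelve are known to suffice for every piecewise smooth body with no rotational symmetry, by results of Mishra, Schwartz and Sharir from 1987 and of Markenscoff, Ni and Papadimitriou from 1990.

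We close this gap for piecewise smooth bodies with Lipschitz boundary: seven fingers always suffice. Neither convexity nor general position is assumed. Without the Lipschitz condition we obtain the bound eight. We also show that every polyhedron in $\R^d$ can be held by $\binom{d+1}{2}+1$ fingers, which is optimal. The proofs combine exchange arguments for positive circuits with an analysis of the diameters of the body.
\end{abstract}

\section{Introduction}

Let $K$ be a solid body in $\R^3$. A \emph{finger} is a point $x$ on a smooth part of the boundary of $K$, at which we may push along the normal line. If $n(x)$ is the outer unit normal, then the force and the torque of the finger form a non-positive multiple of the \emph{wrench}
$$w(x)=(n(x),\,x\times n(x))\in\R^6 .$$
A finite set of fingers is a \emph{form closure grasp}, or simply a \emph{grasp}, if every vector of $\R^6$ is a non-negative combination of their wrenches. Equivalently, every non-zero infinitesimal rigid motion drives $K$ into one of the fingers. We call $K$ \emph{rotationally symmetric} if it is invariant under all rotations about some line. Such a body has no grasp. Our aim is to determine how many fingers the other bodies need.

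The question goes back to Reuleaux \cite{Reuleaux} and Somov \cite{Somov}, who showed that a grasp has at least four fingers in the plane and at least seven in space. Mishra, Schwartz and Sharir \cite{MSS} proved that the wrenches of a piecewise smooth body with no rotational symmetry positively span $\R^6$. By a theorem of Steinitz \cite{Steinitz}, twelve of them already do so. Thus the smallest number $f(K)$ of fingers in a grasp satisfies
\begin{equation}\label{old}
7\le f(K)\le 12 .
\end{equation}
Markenscoff, Ni and Papadimitriou \cite{MNP} also obtained the bound twelve. They showed that four fingers suffice in the plane, and that seven suffice in space for polyhedra and under additional conditions on the body. Meyer \cite{Meyer} gave an algorithm that finds seven fingers on a convex polyhedron. See \cite{RB} for an account of the subject. To our knowledge no bound below twelve has been proved for all piecewise smooth bodies with no rotational symmetry.

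The difficulty is caused by wrenches in special position. Steinitz's bound is attained by the vectors $\pm e_1,\dots,\pm e_6$. The wrenches of a plane, a prism, a surface of revolution or a helical surface all lie in proper subspaces, and machined parts are typically bounded by just such surfaces. Perturbing the fingers does not remove these dependences.

In the first part of the paper we study the largest minimal positively dependent sets of fingers. We deduce that every polyhedron in $\R^d$, convex or not, has a grasp with $\binom{d+1}{2}+1$ fingers (Theorem \ref{polyhedra}). We also show that the upper bound in (\ref{old}) can be replaced by eight (Theorem \ref{eight}). Moreover, a body that needs eight fingers must be bounded by coaxial cylinders and two families of surfaces, each invariant under a screw motion about the common axis.

In the second part we rule out this structure and obtain our main result:
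\begin{equation}\label{new}
f(K)=7
\end{equation}
for every piecewise smooth body $K$ with Lipschitz boundary and no rotational symmetry (Theorem \ref{seven}). We prove it for a larger class, the \emph{tame} bodies defined in the next section, which also contains all bodies with $C^1$ boundary.

The proof of (\ref{new}) looks at the two ends of a diameter of $K$. Extremal configurations are a familiar source of equilibria in grasping: largest inscribed balls are used in \cite{MNP}, and extrema of the distance function in \cite{HLMT}. Here the diameter does not supply the grasp itself. We use it to show that the cones arising from a hypothetical counterexample cannot exist.

The paper is organized as follows. Section \ref{sec:2} contains the definitions and some facts about wrenches and symmetric surfaces. In Section \ref{sec:3} we prove the exchange lemmas, and in Section \ref{sec:4} we derive the first upper bounds. Section \ref{sec:5} describes the bodies that would need eight fingers. The main theorem is proved in Section \ref{sec:6}. We close with two open questions.

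\section{Bodies, wrenches and twists}\label{sec:2}

Let $d\ge 2$, and let $K\subset\R^d$ be a non-empty compact set which is the closure of its interior. A point $x\in\partial K$ is \emph{regular} if near $x$, in suitable coordinates, $K$ is the region under the graph of a $C^1$ function. Let $S$ be the set of regular points. We call $K$ a \emph{body} if $S$ has finite area and $\partial K\setminus S$ has area zero. The divergence theorem holds for bodies, see \cite[4.5.6 and 4.5.11]{Federer}. A \emph{polyhedron} is a body whose boundary is covered by finitely many hyperplanes.

Suppose that $d=3$. For a line $\ell$ let $Z_\ell$ be the set of regular points near which $\partial K$ is contained in a circular cylinder with axis $\ell$. We say that $K$ is \emph{tame} if, for every $\ell$, the restriction of the normal $n$ to $Z_\ell$ extends continuously to the closure of $Z_\ell$.

Polyhedra and bodies with $C^1$ boundary are clearly tame. We call a body \emph{piecewise smooth} if $S$ is covered, up to a set of area zero, by finitely many faces, each of which is a $C^2$ surface of bounded curvature or a connected real analytic surface. Every piecewise smooth body with Lipschitz boundary is tame. Indeed, the radii of its cylindrical pieces are bounded away from zero, so a limit point of $Z_\ell$ is not on $\ell$. Only two opposite limit normals are possible there, and the Lipschitz condition excludes one of them.

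The space of \emph{wrenches} is $V=\R^d\oplus\Lambda^2\R^d$. It has dimension $\binom{d+1}{2}$. A force $u$ acting at $x$ has wrench $w(x,u)=(u,x\wedge u)$, and for $x\in S$ we put $w(x)=w(x,n(x))$. For $d=3$ we identify $x\wedge u$ with $x\times u$. We write $\pos A$ for the convex cone generated by $A$, and $\ri$ for the relative interior. A \emph{grasp} is a finite set $G\subset S$ with $\pos w(G)=V$. It has at least $\dim V+1$ elements.

A \emph{twist} is a vector field $\xi$ on $\R^d$ whose flow consists of isometries. The twists form a Lie algebra, which we identify with the dual of $V$ by $\langle\xi,w(x,u)\rangle=\xi(x)\cdot u$.

\begin{lemma}\label{flow}
Let $\xi$ be a twist with flow $g_t$, and let $\Omega$ be an open set such that $\langle \xi,w(z)\rangle\ge0$ for all $z\in S\cap\Omega$. If $x\in K$ and $g_{-s}x\in\Omega$ for $0\le s\le t$, then $g_{-t}x\in K$.
\end{lemma}

\begin{proof}
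Let $\rho\ge0$ be a smooth function with $\rho(x)>0$, supported so close to $x$ that $\rho\circ g_s$ is supported in $\Omega$ for $0\le s\le t$. Since $\xi$ has no divergence,
$$\frac{d}{ds}\int_K\rho\circ g_s=\int_K\xi\cdot\nabla(\rho\circ g_s)=\int_S(\rho\circ g_s)\,\xi\cdot n\ge0 .$$
Thus $\int_K\rho\circ g_t\ge\int_K\rho>0$. It follows that $K$ meets every neighbourhood of $g_{-t}x$.
\end{proof}

We include the short proof of the following fact from \cite{MSS}.

\begin{corollary}\label{spans}
If no non-zero twist has a flow that preserves $K$, then $\pos w(S)=V$. This applies to every body in $\R^3$ that is not rotationally symmetric, and to every polyhedron.
\end{corollary}

\begin{proof}
We have $\int_S\xi\cdot n=0$ for every twist $\xi$. So a twist that is non-negative on $w(S)$ vanishes on $w(S)$, and its flow preserves $K$ by Lemma \ref{flow}. In $\R^3$ a non-zero twist with bounded orbits is a rotation. A flow that preserves a polyhedron fixes its vertices, and hence is trivial.
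\end{proof}

\subsection{Local spans}

A point $x\in S$ is \emph{uniform} if it has a neighbourhood $P$ in $S$ such that $\spn w(P')$ is the same subspace for all non-empty open sets $P'\subseteq P$. This subspace is the \emph{local span} $U_x$. The uniform points form an open set, on which $U_x$ is locally constant. This set is dense in $S$, since every non-empty open set contains one for which the dimension of the span is minimal.

If a subspace $L$ does not contain $U_x$, then $w^{-1}(L)$ is closed and nowhere dense near $x$. Hence an arbitrarily small move of $x$ takes $w(x)$ out of any finite number of such subspaces. We use this remark throughout.

The next two lemmas belong to the classical theory of lower kinematic pairs, see \cite{SR}.

\begin{lemma}\label{lie}
Let $\mathfrak g$ be a Lie algebra of twists of $\R^3$ with $\dim\mathfrak g\ge2$. Then $\mathfrak g$ contains two independent translations, or it consists of all twists that preserve some line, or it consists of all twists that fix some point.
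\end{lemma}

\begin{proof}
Suppose that the translations in $\mathfrak g$ are the multiples of a vector $e\neq0$. The bracket of $e$ with a twist of angular velocity $\omega$ is the translation $\pm\omega\times e$. So all angular velocities in $\mathfrak g$ are parallel to $e$, and we are in the second case. If $\mathfrak g$ contains no translation, then it embeds in $\mathfrak{so}(3)$, which has no two-dimensional subalgebra. Thus $\mathfrak g\cong\mathfrak{so}(3)$. The corresponding group is compact, so it fixes a point.
\end{proof}

\begin{lemma}\label{local}
Let $d=3$, and let $x$ and $y$ be uniform points. Then:\\
(i) $\dim U_x\ge3$. If $\dim U_x=3$, then $S$ is a plane or a sphere near $x$. If $\dim U_x=4$, then $S$ is a circular cylinder near $x$.\\
(ii) If $\dim(U_x+U_y)\le4$, then $U_x=U_y$.\\
(iii) $U_x\cap U_y\ne\{0\}$.
\end{lemma}

\begin{proof}
The annihilator $\mathfrak g_x$ of $U_x$ consists of the twists tangent to $S$ near $x$. If $\xi\in\mathfrak g_x$, then by Lemma \ref{flow} its flow preserves $S$ near $x$ for small times. So the flow maps $\mathfrak g_x$ to itself, and differentiation shows that $\mathfrak g_x$ is a Lie algebra.

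A surface tangent to an algebra $\mathfrak g$ as in Lemma \ref{lie} is locally a plane, a cylinder or a sphere, respectively. Its local span depends only on $\mathfrak g$. For a plane it is spanned by the forces perpendicular to the plane, and for a sphere it consists of the forces through the centre. Both spaces have dimension three. For a cylinder about the third coordinate axis it is
\begin{equation}\label{U0}
\{(u,m)\in\R^3\oplus\R^3: u_3=m_3=0\}.
\end{equation}
We obtain (i) by taking $\mathfrak g=\mathfrak g_x$, and (ii) by taking $\mathfrak g=\mathfrak g_x\cap\mathfrak g_y$.

In (iii) we may assume that both spaces have dimension three. Two spheres have a common normal line, and so have a sphere and a plane. For two planes, both local spans contain the pure torques perpendicular to the two normals.
\end{proof}

\section{Positive circuits of maximum size}\label{sec:3}

In this section $K$ is a body in $\R^d$ with $\pos w(S)=V$. The wrenches of the uniform points also positively span $V$, and we use only such points.

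A finite set $C$ of points is a \emph{circuit} if $w(C)$ has rank $|C|-1$ and satisfies a linear dependence in which all coefficients are positive. The wrenches of any $|C|-1$ of its points are then independent. A circuit that spans $V$ is a grasp of the smallest possible size. A \emph{maximum circuit} is a circuit with as many points as possible.

We shall pass to the quotient by the span of a circuit. This is a standard device in the theory of positive bases \cite{BR,Reay}; see \cite[Lemma 3.4]{CJT} for a version used to count the members of tensegrity frameworks. In our setting the points can also be moved, and we exploit this freedom.

\begin{lemma}\label{flat}
Let $C$ be a maximum circuit and let $U=\spn w(C)$. Then $U_x\subseteq U$ for all $x\in C$. Hence every sufficiently small perturbation of $C$ is a maximum circuit with span $U$.
\end{lemma}

\begin{proof}
Suppose that there are points $x'$ arbitrarily close to $x$ with $w(x')\notin U$. Fix a grasp $G$. By Carath\'eodory's theorem in $V/U$, there are a non-empty set $G'\subseteq G$ with wrenches independent modulo $U$, and numbers $\beta_z>0$, such that
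$$v=w(x')+\sum_{z\in G'}\beta_zw(z)\in U .$$
There are finitely many choices of $G'$. So as $x'\to x$ we have $\beta_z\to0$ and $v\to w(x)$. For $x'$ close to $x$ it follows that $-v\in\ri\pos w(C-x)$. Then $(C-x+x')\cup G'$ is a circuit with more points than $C$, a contradiction.
\end{proof}

For the rest of the section let $C$ be a maximum circuit whose span $U$ is not $V$. Consider the uniform points $y$ with $w(y)\notin U$, and take their wrenches in $V/U$. We call the circuits of this system \emph{circuits modulo $U$}. They have at least two points, and Lemma \ref{flat} applies to them, with the same proof. If $D$ is a circuit modulo $U$, then $u(D)$ denotes the unique convex combination of $w(D)$ that lies in $U$.

A proper subset $T$ of $C$ is \emph{tight} if $\dim\sum_{x\in T}U_x=|T|$, that is, if $\sum_{x\in T}U_x=\spn w(T)$. The empty set is tight. Small perturbations of $C$ do not affect tightness.

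\begin{lemma}\label{tight}
For every circuit $D$ modulo $U$ there is a tight set $T\subset C$ with $|T|\le|C|-2$ and $-u(D)\in\pos w(T)$.
\end{lemma}

\begin{proof}
Let $C'$ be a small perturbation of $C$. There is a unique way to write $-u(D)$ as a non-negative combination of $w(C')$ in which some coefficient is zero. Let $T'$ be its support. Then $D\cup T'$ is a circuit, so $|T'|\le|C|-2$.

The coefficients depend continuously on $C'$, so the support cannot lose an element under a small move. Thus, arbitrarily close to $C$, we can choose $C'$ so that the support is constant near $C'$. If we move a single point $x\in T'$ to a nearby point $x'$, then $w(x')$ is a combination of $u(D)$ and $w(T'-x)$. Hence $U_x\subseteq\spn w(T')$, and $T'$ is tight. Now let $C'$ tend to $C$ along a sequence on which $T'$ has a fixed set of indices.
\end{proof}

\begin{lemma}\label{ear}
Arbitrarily close to any maximum circuit modulo $U$ there is a circuit $D$ modulo $U$ with the following property. For some tight set $T\subset C$ with $|T|\le|C|-2$ we have $-u(D)\in\pos w(T)$ and
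$$U_y\subseteq\spn w(T\cup D),\qquad U_y\cap U\subseteq\spn w(T)\qquad\text{for all } y\in D.$$
\end{lemma}

\begin{proof}
By Lemma \ref{flat}, all small perturbations $D$ of the given circuit are circuits modulo $U$. By Lemma \ref{tight} they are covered by finitely many closed sets of the form $\{D:-u(D)\in\pos w(T)\}$. The union of the interiors of these sets is dense, and we choose $D$ in one of the interiors. Moving a single point $y\in D$ gives the first inclusion. The second follows, since $\spn w(D)\cap U$ is spanned by $u(D)$.
\end{proof}

\section{The first upper bounds}\label{sec:4}

\begin{theorem}\label{polyhedra}
Every polyhedron in $\R^d$ has a grasp with $\binom{d+1}{2}+1$ fingers.
\end{theorem}

\begin{proof}
For a subspace $N\subseteq\R^d$ let $U(N)=N\oplus(N\wedge\R^d)$. At a uniform point the normal is locally constant, and $U_x=U(\R n(x))$. Let $C$ be a maximum circuit. By Lemma \ref{flat} its span is $U=U(N)$, where $N$ is spanned by the normals at the points of $C$.

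Suppose that $U\ne V$. Choose $D$ and $T$ as in Lemma \ref{ear}, and let $y\in D$. Then $n(y)\notin N$. Since $T$ is tight and $|T|<\dim U$, we have $\spn w(T)=U(N')$ for a proper subspace $N'$ of $N$. Let $v\in N\setminus N'$. The wrench $(0,v\wedge n(y))$ lies in $U_y\cap U$. It does not lie in $U(N')$, because $v$ and $n(y)$ are independent modulo $N'$. This contradicts Lemma \ref{ear}.
\end{proof}

From now on $d=3$.

\begin{lemma}\label{six}
Let $K$ be a body that is not rotationally symmetric and has no grasp with seven fingers. Let $C$ be a maximum circuit, with span $U$. Then $|C|=6$, and $C$ has exactly one tight subset $T$ of size four. The points of $T$ lie on coaxial cylinders, and the local span at each of them is $\spn w(T)$. Furthermore, $-u(D)\in\pos w(T)$ for every circuit $D$ modulo $U$.
\end{lemma}

\begin{proof}
We have $U\neq V$. Let $D$ and $T$ be given by Lemma \ref{ear}, and let $y\in D$.

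Suppose that $\dim U\le4$. By Lemmas \ref{flat} and \ref{local}(ii) we have $U_x=U$ for all $x\in C$. Since $|T|<\dim U$, the set $T$ is empty. So $U_y\cap U=\{0\}$, which contradicts Lemma \ref{local}(iii). Hence $\dim U=5$ and $|C|=6$. All circuits modulo $U$ are now pairs, so all of them are maximum.

Next suppose that $|T|\le3$. Then $\spn w(T\cup D)$ has dimension at most four. It contains $U_y$, so $T$ is not empty, and it also contains $U_x$ for $x\in T$. By Lemma \ref{local}(ii) we get $U_y=U_x\subseteq U$, a contradiction. Thus $|T|=4$.

By Lemma \ref{local}, the points of any tight set of size four have the same four-dimensional local span, and they lie on coaxial cylinders. Two different sets of this kind would share a point. Then five wrenches of $C$ would lie in a four-dimensional space, which is impossible. So $T$ is unique. We have shown that $-u(D)\in\pos w(T)$ for a dense set of pairs $D$, and the last assertion follows by continuity.
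\end{proof}

\begin{theorem}\label{eight}
Every body in $\R^3$ that is not rotationally symmetric has a grasp with at most eight fingers.
\end{theorem}

\begin{proof}
If seven fingers do not suffice, take $C$ and $U$ as in Lemma \ref{six}. Then $\pos w(C)$ is the hyperplane $U$. Add to $C$ two points whose wrenches lie on opposite sides of $U$.
\end{proof}

\section{Bodies with no spanning circuit}\label{sec:5}

In this section and the next we assume that $K$ is not rotationally symmetric and has no grasp with seven fingers.

Fix $C$ and $T$ as in Lemma \ref{six}. Let $\ell$ be the axis of the cylinders, and put $Z=Z_\ell$. We take $\ell$ as the third coordinate axis, so that $U_0=\spn w(T)$ is the space (\ref{U0}). Every point of $Z$ is uniform, with local span $U_0$.

Let $U_1=\spn w(C)$, and let $S_2$ be the set of uniform points whose wrench is not in $U_1$. Any two points of $S_2$ with wrenches on opposite sides of $U_1$ form a circuit $D$ modulo $U_1$, and $u(D)\in U_0$ by Lemma \ref{six}. Hence $w(S_2)$ lies in a hyperplane $U_2$ with $U_1\cap U_2=U_0$. Let $S_1$ be the set of uniform points whose wrench is not in $U_2$. Then $w(S_i)\subseteq U_i\setminus U_0$ for $i=1,2$, and the two sets play symmetric roles. We define
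$$E=\overline{\pos w(S_1\cup S_2)},\qquad Q=E\cap U_0 .$$
A \emph{pair sum} of $S_i$ is a vector of $U_0$ which is a positive combination of the wrenches of two points of $S_i$.

\begin{lemma}\label{E}
(i) $w(x)\in E$ for all $x\in S\setminus Z$.\\
(ii) Both $S_1$ and $S_2$ have non-zero pair sums, and $Q$ is the closed cone generated by all pair sums.\\
(iii) $E+U_0=V$, $\ri Q=U_0\cap\ri E$, and $\dim Q=\dim E-2\ge3$.
\end{lemma}

\begin{proof}
(i) Suppose that $w(x)\notin E$. Then the uniform points near $x$ have their wrenches in $U_0$, and hence so do all points of $S$ near $x$. Thus the squared distance from $\ell$ has zero derivative along $S$ near $x$. This means that $x\in Z$.

(ii) In the plane $V/U_0$ the images of $w(S_1)$ and $w(S_2)$ lie on two different lines, and they positively span the plane. So all four half-lines occur. By moving one point of a pair we can make its pair sum non-zero, since local spans have dimension at least three. A non-negative combination of $w(S_1\cup S_2)$ that lies in $U_0$ splits into pair sums. If a sequence of non-negative combinations converges to a vector of $U_0$, we can move its terms into $U_0$ by adding small multiples of four fixed wrenches, one for each half-line. This proves (ii).

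(iii) We have just seen that $E+U_0=V$. Hence $\ri E$ meets $U_0$, which gives the other two equalities, see \cite[Section 6]{Rock}. Let $x\in S_1$ and $y\in S_2$. The spaces $U_x\subseteq U_1$ and $U_y\not\subseteq U_1$ are different, and both lie in $\spn E$. So $\dim E\ge5$ by Lemma \ref{local}(ii).
\end{proof}

A set $B$ of four points of $Z$ is \emph{good} if $w(B)$ is a basis of $U_0$ and $-\ri\pos w(B)$ contains a pair sum. The set $T$ is good, and small perturbations of good sets are good.

\begin{lemma}\label{good}
If $B$ is good, then $Q\setminus\{0\}\subseteq-\ri\pos w(B)$. In particular, $Q$ contains no line and $0\notin\ri E$.
\end{lemma}

\begin{proof}
We first show that a non-zero vector $v$ which lies in $\pos w(B')$ for all $B'$ near $B$ lies in $\ri\pos w(B)$. Otherwise there is a linear functional $\varphi$ on $U_0$ that vanishes on $v$ and on three wrenches of $B$, and is positive on the fourth. On a cylinder about $\ell$, with angle $\theta$ and height $z$, the function $\varphi\circ w$ has the form
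$$(a+zb)\cdot(\cos\theta,\sin\theta),\qquad a,b\in\R^2\text{ not both zero}.$$
Such a function takes both signs near each of its zeros. So there is a set $B'$ close to $B$ with $\varphi>0$ on $w(B')$. Then $v\notin\pos w(B')$, a contradiction.

By symmetry we may assume that $-\ri\pos w(B)$ contains a pair sum of $S_1$. For every $B'$ near $B$, this pair and $B'$ form a circuit of six points. Its span is $U_1$, and $B'$ is tight in it. By Lemma \ref{six}, all pair sums of $S_2$ lie in $-\pos w(B')$. By the first paragraph, the non-zero ones lie in $-\ri\pos w(B)$.

We can now exchange the roles of $S_1$ and $S_2$. We obtain $Q\subseteq-\pos w(B')$ for all $B'$ near $B$, and we apply the first paragraph once more. Finally, $Q\ne\{0\}$ contains no line, so $E$ is not a subspace. Hence $0\notin\ri E$.
\end{proof}

\subsection{Wrenches that cannot be balanced}

Lemma \ref{good} suggests that a wrench in $Q$ cannot be balanced by only three fingers on the cylinders. We need a form of this statement that survives taking limits.

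Fix a good set $B$. If $\spn E\ne V$, then $\spn E$ is a hyperplane that does not contain $U_0$. In this case we perturb $B$ so that none of its wrenches lies in $\spn E$. Let
$$Y=Y(B)=\{e+\lambda w(b): e\in\ri E,\ \lambda\ge0,\ b\in B\}.$$

\begin{lemma}\label{Y}
The set $Y$ is open in $V$, and it meets every linear hyperplane of $U_0$. Each $\tau\in Y$ belongs to $Y(B')$ for all $B'$ sufficiently close to $B$.
\end{lemma}

\begin{proof}
Note that $Q\cup w(B)$ positively spans $U_0$. If $\spn E=V$, then the first and last assertions are clear. Otherwise $w(B)$ has elements on both sides of the hyperplane $\spn E$. So every vector near $e+\lambda w(b)$ can be brought into $\spn E$ by subtracting a non-negative multiple of a wrench of $B$, and the result is near $e$. The same holds with $B'$ in place of $B$.

The set $Y\cap U_0$ is connected, and its closure contains $Q\cup w(B)$. Every non-zero functional on $U_0$ therefore takes both signs on it, and so vanishes at one of its points.
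\end{proof}

For $c_1,c_2\in\overline{w(Z)}$ and $\delta>0$, let $N_\delta$ be the set of points of $Z$ whose wrench is at distance less than $\delta$ from $c_1$ or $c_2$. We put
$$\Gamma_\delta(c_1,c_2)=\overline{E+\pos w(N_\delta)},\qquad \Gamma(c_1,c_2)=\bigcap_{\delta>0}\Gamma_\delta(c_1,c_2),$$
and we write $\Gamma_\delta(c)$ and $\Gamma(c)$ when $c_1=c_2=c$. These are closed convex cones.

\begin{lemma}\label{two}
If $c_1\ne-c_2$, then $\Gamma(c_1,c_2)$ is disjoint from $-Y$.
\end{lemma}

\begin{proof}
Suppose not. By Lemma \ref{Y} we may perturb $B$ so that, in addition, no wrench of $B$ lies in $\spn\{c_1,c_2\}$. Fix a pair sum $q\in-\ri\pos w(B)$.

Let $\delta>0$. Since $Y$ is open, there is a finite set $A\subset N_\delta$ for which $E+\pos w(A)$ meets $-Y$. After perturbing the points of $A$ one by one, we may assume that $A\cap B=\emptyset$ and that $q$ is not in the span of any three wrenches of $A\cup B$. As $E+\ri E\subseteq\ri E$, there are $k\in\ri E$ and $b\in B$ with
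$$-k\in\pos w(A+b).$$
Hence $k\in Q\setminus\{0\}$.

Among all ways to write $-q$ as a non-negative combination of $w(A\cup B)$, choose one that minimizes the sum of the coefficients on $B-b$. We may take a basic solution of this linear program, so that its support $B'$ has independent wrenches. By the choice of $A$ we have $|B'|=4$. Thus $B'$ is good, and by Lemma \ref{good} the vector $-k$ is a strictly positive combination of $w(B')$. Subtract a small multiple of this combination from our solution, and add the same multiple of the expression of $-k$ by $w(A+b)$. If $B'$ met $B-b$, this would give a better solution. So $B'\subseteq A+b$, and Lemma \ref{good} yields
$$-Q\subseteq\pos w(N_\delta+b).$$

Some $b\in B$ satisfies this for arbitrarily small $\delta$. The force parts of $c_1$ and $c_2$ are unit vectors, $c_1\neq-c_2$, and $w(b)\notin\spn\{c_1,c_2\}$. So $c_1$, $c_2$ and $w(b)$ lie in an open half-space. The coefficients therefore stay bounded as $\delta\to0$, and we obtain $-Q\subseteq\pos\{c_1,c_2,w(b)\}$. By Lemma \ref{E}(iii) this forces $\dim Q=3$, $\spn E\ne V$ and $w(b)\in\spn Q\subseteq\spn E$. This contradicts the choice of $B$.
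\end{proof}

\begin{corollary}\label{sum}
For all $c_1,c_2\in\overline{w(Z)}$ the cone $\Gamma(c_1)+\Gamma(c_2)$ is disjoint from $-Y$.
\end{corollary}

\begin{proof}
By Lemma \ref{two} we may assume that $c_1=c$ and $c_2=-c$. It suffices to show that $\Gamma(c)+\Gamma(-c)\subseteq\Gamma(c)\cup\Gamma(-c)$.

If $-c\notin E$, then some functional is non-negative on $E$ and positive on $c$. It bounds the coefficients of $w(N_\delta)$ as $\delta\to0$, and so $\Gamma(c)=E+\pos\{c\}$. This proves the inclusion when neither $c$ nor $-c$ is in $E$. Otherwise let $c\in E$, say. Since $Q$ contains no line, we have $-c\notin E$. Hence $\Gamma(c)=E\subseteq\Gamma(-c)$.
\end{proof}

\section{Seven fingers}\label{sec:6}

We keep the assumptions and the notation of Section \ref{sec:5}, and we also assume that $K$ is tame. For $x\in\overline Z$ let $c_x$ be the limit of $w(z)$ as $z\to x$ in $Z$. For the other points $x\in K$ we may take any element of $\overline{w(Z)}$ as $c_x$. By Lemma \ref{E}(i), for every $\delta>0$,
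\begin{equation}\label{near}
w(z)\in\Gamma_\delta(c_x)\quad\text{for all } z\in S \text{ sufficiently close to } x .
\end{equation}
This is the only consequence of tameness that we use.

\begin{lemma}\label{max}
If a smooth function $h$ attains its maximum over $K$ at $x$, then $w(x,\nabla h(x))\in\Gamma(c_x)$.
\end{lemma}

\begin{proof}
Let $\xi$ be a twist that is non-negative on $\Gamma_\delta(c_x)$. By (\ref{near}) and Lemma \ref{flow}, the backward orbit of $x$ stays in $K$ for a while. Hence $\xi(x)\cdot\nabla h(x)\ge0$. The lemma follows by duality.
\end{proof}

A \emph{diameter} of $K$ is a pair $(x,y)$ of points of $K$ at maximum distance. It is \emph{radial} if the line $xy$ meets $\ell$ at a right angle. We shall prove that all diameters are radial, and then that this is impossible.

We need the accessibility theorem of Krener \cite{Krener}. Suppose that some smooth vector fields on a manifold, together with their iterated brackets, span the tangent space at a point $p$. Consider the points that can be reached from $p$ by following these fields forwards, one after another, for a total time of at most $\varepsilon$. The theorem says that this set has non-empty interior for every $\varepsilon>0$.

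\begin{lemma}\label{radial}
Every diameter of $K$ is radial.
\end{lemma}

\begin{proof}
Suppose that $(x,y)$ is a diameter that is not radial. If $x,y\in\overline Z$ and $c_x=-c_y$, then $c_x$ is a force acting along the line $xy$. Since $c_x\in U_0$, this line would meet $\ell$ at a right angle. If $x$ or $y$ is not in $\overline Z$, we choose $c_x=c_y$. So in all cases $c_x\ne-c_y$.

By Lemmas \ref{Y} and \ref{two}, the cone $\Gamma(c_x,c_y)$ contains no hyperplane of $V$. The dual cones of the $\Gamma_\delta(c_x,c_y)$ increase as $\delta$ decreases, so they cannot all lie in a line. Hence for some $\delta$ there are two independent twists $\xi_1,\xi_2$ that are non-negative on $\Gamma_\delta(c_x,c_y)$. By (\ref{near}) and Lemma \ref{flow}, every composition of their backward flows with small total time maps both $x$ and $y$ into $K$.

Let $H$ be the connected Lie group generated by the two flows. By Krener's theorem, these compositions form a set with an interior point $g$ in $H$. Put $x'=gx$ and $y'=gy$. Then
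\begin{equation}\label{slide}
(hx',hy')\text{ is a diameter of $K$ for all $h\in H$ near the identity.}
\end{equation}
The Lie algebra of $H$ contains no translation $t\neq0$. Otherwise both points $x'\pm\varepsilon t$ would be in $K$, and one of them would be too far from $y'$. By Lemma \ref{lie}, $H$ is the group of rotations about a point $o$. Let $F$ be the three-dimensional space of forces through $o$.

We may assume that $y'\ne o$. The points $hy'$ in (\ref{slide}) fill an open piece $\Sigma\subseteq\partial K$ of a sphere centred at $o$. On this sphere $y'$ is a local maximum of the distance from $x'$, so $o$ lies on the segment $x'y'$. Let $v$ be the unit vector from $o$ towards $y'$.

Regular points are dense in $\Sigma$, and near each of them $\partial K$ coincides with $\Sigma$. They are not in $Z$, and the outer normal at such a point $hy'$ is $hv$. By Lemma \ref{E}(i) we get $w(o,hv)\in E$ for all $h$ near the identity. If $x'\ne o$, the same argument gives $-w(o,hv)\in E$. If $x'=o$, then $x=o$, and Lemma \ref{max}, applied to the squared distance from $hy'$, gives $-w(o,hv)\in\Gamma(c_x)$. In both cases $F\subseteq\Gamma(c_x)$.

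The space $F$ is the local span at the regular points of $\Sigma$. All wrenches of $S$ lie in $U_1\cup U_2$, so $F\subseteq U_1$ or $F\subseteq U_2$. Hence $U_0/(F\cap U_0)$ has dimension at most two. Let $k\in\ri Q$. Then $-k\in\pos w(B)$, and Carath\'eodory's theorem in this quotient gives $b,b'\in B$ and $\lambda,\lambda'\ge0$ with $k+\lambda w(b)+\lambda'w(b')\in F$. Therefore
$$-(k+\lambda w(b))\in F+\pos\{w(b')\}\subseteq\Gamma(c_x)+\Gamma(w(b')).$$
The left-hand side is in $-Y$. This contradicts Corollary \ref{sum}.
\end{proof}

We are ready to prove the main result.

\begin{theorem}\label{seven}
Every tame body in $\R^3$ that is not rotationally symmetric has a grasp with seven fingers. In particular, this holds for piecewise smooth bodies with Lipschitz boundary, and for bodies with $C^1$ boundary.
\end{theorem}

\begin{proof}
Suppose that $K$ is a counterexample. By Lemma \ref{radial} all its diameters are radial. We may choose the coordinates so that one of them is $(x^0,y^0)=(\alpha e_1,\beta e_1)$, where $\alpha\ne\beta$. By Lemma \ref{Y}, the hyperplane $\{(u,m)\in U_0:m_1=0\}$ of $U_0$ meets $-Y$. So there are real numbers $a_1,a_2,a_3$ with
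$$\tau=(\alpha-\beta)\,(2a_3e_1+a_2e_2,\,-a_1e_2)\in-Y .$$
Define
$$G(x,y)=a_1(x_3-y_3)+a_2(x_1y_2-x_2y_1)-|x-x^0|^2-|y-y^0|^2 .$$
For $\varepsilon>0$ let $(x^\varepsilon,y^\varepsilon)$ maximize the function $F_\varepsilon(x,y)=|x-y|^2+\varepsilon G(x,y)$ on $K\times K$.

Comparison with $(x^0,y^0)$ shows that $G(x^\varepsilon,y^\varepsilon)\ge0$, and that every limit point of the maximizers as $\varepsilon\to0$ is a diameter. The first two terms of $G$ vanish on radial diameters. Hence $(x^\varepsilon,y^\varepsilon)\to(x^0,y^0)$.

By Lemma \ref{max}, with the gradients taken at the maximizer,
$$\sigma_\varepsilon=w(x^\varepsilon,\nabla_xF_\varepsilon)\in\Gamma(c_{x^\varepsilon}),\qquad
\sigma'_\varepsilon=w(y^\varepsilon,\nabla_yF_\varepsilon)\in\Gamma(c_{y^\varepsilon}).$$
The term $|x-y|^2$ contributes two opposite forces on one line, which cancel in $\sigma_\varepsilon+\sigma'_\varepsilon$. At $(x^0,y^0)$ we have $\nabla_xG=a_1e_3-a_2\beta e_2$ and $\nabla_yG=-a_1e_3+a_2\alpha e_2$. Therefore
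$$\frac{\sigma_\varepsilon+\sigma'_\varepsilon}{\varepsilon}\to(\alpha-\beta)(a_2e_2,-a_1e_2),\qquad \sigma_\varepsilon\to(\alpha-\beta)(2e_1,0).$$
It follows that $\varepsilon^{-1}\big((1+a_3\varepsilon)\sigma_\varepsilon+\sigma'_\varepsilon\big)$ tends to $\tau$. For small $\varepsilon$ this wrench lies in $\Gamma(c_{x^\varepsilon})+\Gamma(c_{y^\varepsilon})$ and also in the open set $-Y$. This contradicts Corollary \ref{sum}.
\end{proof}

\section{Concluding remarks}

We have shown that the lower bound of Somov is attained by every tame body in $\R^3$ that can be grasped at all, and that its $d$-dimensional analogue is attained by every polyhedron. We do not know the answers to the following questions.

\medskip
\noindent
(i) Can tameness be omitted from Theorem \ref{seven}? A body fails to be tame only if pieces of coaxial cylinders accumulate on their axis, or if oppositely oriented pieces accumulate at a common point. For such bodies Theorem \ref{eight} shows that the answer is seven or eight, and any example that needs eight has the structure described in Section \ref{sec:5}.

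\medskip
\noindent
(ii) Let $d\ge4$. Does every piecewise smooth body in $\R^d$ with a finite symmetry group have a grasp with $\binom{d+1}{2}+1$ fingers? The lemmas of Section \ref{sec:3} hold in all dimensions, but there are many more types of tight sets. Our use of a diameter also relies on the fact that a point off the axis lies on only one normal line of the cylinders.

\begin{thebibliography}{99}

\bibitem{BR} {\sc W. E. Bonnice and J. R. Reay}, Interior points of convex hulls, {\it Israel J. Math.} 4 (1966), 243--248.

\bibitem{CJT} {\sc A. D. W. Clay, T. Jord\'an and S. H. T\'oth}, Minimally rigid tensegrity frameworks, arXiv:2410.07452, 2024.

\bibitem{Federer} {\sc H. Federer}, Geometric Measure Theory, Springer, 1969.

\bibitem{HLMT} {\sc J. Hong, G. Lafferriere, B. Mishra and X. Tan}, Fine manipulation with multifinger hands, Proc. IEEE International Conference on Robotics and Automation, 1990.

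\bibitem{Krener} {\sc A. J. Krener}, A generalization of Chow's theorem and the bang-bang theorem to nonlinear control problems, {\it SIAM J. Control} 12 (1974), 43--52.

\bibitem{MNP} {\sc X. Markenscoff, L. Ni and C. H. Papadimitriou}, The geometry of grasping, {\it Int. J. Robotics Research} 9(1) (1990), 61--74.

\bibitem{Meyer} {\sc W. Meyer}, Seven fingers allow force-torque closure grasps on any convex polyhedron, {\it Algorithmica} 9 (1993), 278--292.

\bibitem{MSS} {\sc B. Mishra, J. T. Schwartz and M. Sharir}, On the existence and synthesis of multifinger positive grips, {\it Algorithmica} 2 (1987), 541--558.

\bibitem{Reay} {\sc J. R. Reay}, Generalizations of a theorem of Carath\'eodory, {\it Mem. Amer. Math. Soc.} 54, 1965.

\bibitem{Reuleaux} {\sc F. Reuleaux}, The Kinematics of Machinery, Macmillan, 1876.

\bibitem{RB} {\sc E. Rimon and J. Burdick}, The Mechanics of Robot Grasping, Cambridge University Press, 2019.

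\bibitem{Rock} {\sc R. T. Rockafellar}, Convex Analysis, Princeton University Press, 1970.

\bibitem{SR} {\sc J. M. Selig and J. Rooney}, Reuleaux pairs and surfaces that cannot be gripped, {\it Int. J. Robotics Research} 8(5) (1989), 79--87.

\bibitem{Somov} {\sc P. Somov}, \"Uber Gebiete von Schraubengeschwindigkeiten eines starren K\"orpers bei verschiedener Zahl von St\"utzfl\"achen, {\it Z. Math. Phys.} 45 (1900), 245--306.

\bibitem{Steinitz} {\sc E. Steinitz}, Bedingt konvergente Reihen und konvexe Systeme, {\it J. Reine Angew. Math.} 143 (1913), 128--175; 144 (1914), 1--40; 146 (1916), 1--52.

\end{thebibliography}

\end{document}
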